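\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\begin{center} {\bf Finite Affine Groups: Cycle Indices by Counting Eigenvectors}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract} Fulman found the number of elements with a given rational canonical form in the finite affine group and in the stabilizer of a line. We prove his theorem by two orbit-stabilizer counts, assuming only the theory of rational canonical form. The conjugacy classes of the two subgroups play no part, and the centralizer orders in the general linear group are derived rather than quoted. The theorem then gives short derivations of the cycle indices, of the growth rule for the associated random partitions, and of the limiting proportions of separable, cyclic, and semisimple elements. \end{abstract}

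\begin{center} Key words: Affine group, rational canonical form, cycle index, random partition. \end{center}

\section{Introduction} \label{Introduction}

Most questions about a random matrix over a finite field are questions about its rational canonical form. For $GL(n,q)$ they can be attacked with the cycle index of Kung \cite{Ku} and Stong \cite{St}, which gives for instance the limiting proportions of separable, cyclic, and semisimple matrices \cite{F2}, \cite{W}.

The paper \cite{F} carried this theory over to two subgroups of $GL(n+1,q)$. Let $\epsilon$ be the first standard basis vector of $F_q^{n+1}$. The affine group $A(n,q)$ is the stabilizer of $\epsilon$, and the maximal parabolic subgroup $P(n,q)$ is the stabilizer of the line through $\epsilon$. The main theorem of \cite{F} (Theorem 2 there), on which its cycle indices and their applications rest, counts the elements of these groups with a given rational canonical form.

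The proof in \cite{F}, which is the only one we know of in print, has three ingredients. These are the classification of the conjugacy classes and centralizers of $A(n,q)$ and $P(n,q)$ by Nakada and Shinoda \cite{NaS}, the formula for centralizer orders in $GL(n,q)$, and a summation over the classes of the subgroup which fuse in $GL(n+1,q)$. Brown, Praeger, and Giudici \cite{BPG} later treated cyclic matrices in all subspace stabilizers, also by listing conjugacy classes of the subgroup.

Section \ref{S2} gives a complete proof which removes the first and third ingredients and obtains the second from the orbit and stabilizer of a single vector. The counting principle is old: it is Frobenius' formula for a permutation character, and Fulman \cite{F3} used it with fixed flags to study triangular matrices. The contribution here is to notice that, used with eigenvectors, it makes the class structure of $A(n,q)$ and $P(n,q)$ unnecessary.

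Sections \ref{S3} and \ref{S4} deduce the other principal results of \cite{F}. Section \ref{S3} shows that the step by which the algorithms of \cite{F} add a box to a partition is the effect of choosing the translation part of an affine map. Section \ref{S4} computes the separable, cyclic, and semisimple limits together; rates of convergence are not revisited. These two sections quote some classical identities, none of which is used in Section \ref{S2}.

\section{Cycle Indices, Partitions and Eigenvectors} \label{S2}

We keep the notation of \cite{F}. A partition $\lambda$ has rows $\lambda_1 \geq \lambda_2 \geq \cdots$, columns $\lambda_1' \geq \lambda_2' \geq \cdots$, size $|\lambda|$, and $m_i(\lambda)$ rows of length $i$. For $Q>1$ put $(\frac{1}{Q})_m=(1-Q^{-1}) \cdots (1-Q^{-m})$ and
\[ c_Q(\lambda) = \prod_{i \geq 1} Q^{(\lambda_i')^2} \left(\frac{1}{Q}\right)_{m_i(\lambda)}. \]

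Let $R=F_q[z]$, and let $\phi$ always denote a monic irreducible polynomial. A matrix $g \in GL(n+1,q)$ makes $F_q^{n+1}$ into an $R$-module, with $z$ acting as $g$. By the theory of rational canonical form this module is
\[ \bigoplus_{\phi \neq z} V_{\phi}, \qquad V_{\phi} \cong \bigoplus_j R/(\phi^{\lambda_{\phi,j}}), \]
for unique partitions $\lambda_{\phi}=\lambda_{\phi}(g)$. The conjugacy classes of $GL(n+1,q)$ correspond in this way to the families $\{\lambda_{\phi}\}_{\phi \neq z}$ with $\sum_{\phi} |\lambda_{\phi}| \deg(\phi)=n+1$.

Two facts can be read off from the decomposition. First, the eigenspace of $g$ for $a \in F_q^*$ has dimension $\lambda_{z-a,1}'$, since each summand of $V_{z-a}$ contributes one dimension and the other summands contribute none. Second, the centralizer $Z(g)$ is the automorphism group of the module. This is $\prod_{\phi} Aut(V_{\phi})$, because $V_{\phi}$ is the set of vectors killed by a power of $\phi$.

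The formula in Lemma \ref{aut} is classical; see \cite[Chapter II, (1.6)]{Mac}. We prove it by imitating the relation $|GL(n+1,q)|=(q^{n+1}-1) \, q^n \, |GL(n,q)|$, which is the case $\lambda=(1^{n+1})$. No novelty is claimed for this kind of induction.

\begin{lemma} \label{aut} Let $V=Re_1 \oplus \cdots \oplus Re_r$ with $Re_j \cong R/(\phi^{\lambda_j})$, where $\lambda$ is a partition with $r$ rows, and let $Q=q^{\deg(\phi)}$. Then $|Aut(V)|=c_Q(\lambda)$. \end{lemma}

\begin{proof} We induct on $r$, the case $r=0$ being trivial. Put $k=\lambda_1$ and $m=m_k(\lambda)$. Let $W=Re_2 \oplus \cdots \oplus Re_r$ and $\mu=(\lambda_2,\lambda_3,\cdots)$.

The orbit of $e_1$ under $Aut(V)$ is the set of $x$ with $\phi^{k-1}x \neq 0$. It is clearly contained in this set. Conversely, $x=\sum f_je_j$ lies in the set exactly when some $f_j$ with $j \leq m$ is prime to $\phi$. In that case, sending $e_j$ to $x$ and fixing the other generators defines an endomorphism, since $\phi^kx=0$. It is onto because $f_j$ is invertible modulo $\phi^k$, so it is an automorphism. Preceding it by the interchange of $e_1$ and $e_j$ sends $e_1$ to $x$. Thus the orbit has size $Q^{|\lambda|}(1-Q^{-m})$.

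The stabilizer of $e_1$ consists of the block matrices $\left(\begin{smallmatrix} 1 & \beta \\ 0 & \gamma \end{smallmatrix}\right)$ on $Re_1 \oplus W$ with $\beta \in Hom_R(W,Re_1)$ and $\gamma \in Aut(W)$. For each $j \geq 2$, the image $\beta(e_j)$ may be any of the $Q^{\lambda_j}$ elements of $Re_1$ killed by $\phi^{\lambda_j}$. So by induction the stabilizer has order $Q^{|\mu|}c_Q(\mu)$, and
\[ |Aut(V)| = Q^{|\lambda|+|\mu|} \, (1-Q^{-m}) \, c_Q(\mu). \]
This is $c_Q(\lambda)$. Indeed, deleting the first row lowers $m_k$ by one and leaves the other $m_i$ alone. It also shortens every nonempty column by one, so $(\lambda_i')^2-(\mu_i')^2=\lambda_i'+\mu_i'$ for all $i$. \end{proof}

We can now prove the main theorem.

\begin{theorem} \label{main} (\cite[Theorem 2]{F}) Let $n \geq 0$ and let $\{\lambda_{\phi}\}$ be the data of a conjugacy class of $GL(n+1,q)$.

\begin{enumerate}
\item This class meets $A(n,q)$ in exactly
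\[ \frac{|A(n,q)| \, (q^{\lambda_{z-1,1}'}-1)}{\prod_{\phi \neq z} c_{q^{\deg(\phi)}}(\lambda_{\phi})} \]
elements.

\item It meets $P(n,q)$ in exactly
\[ \sum_{a \in F_q^*} \frac{|P(n,q)|}{q-1} \, \frac{q^{\lambda_{z-a,1}'}-1}{\prod_{\phi \neq z} c_{q^{\deg(\phi)}}(\lambda_{\phi})} \]
elements.
\end{enumerate}
\end{theorem}

\begin{proof} Fix $g$ in the class and $a \in F_q^*$. For $X \in GL(n+1,q)$, the matrix $X^{-1}gX$ sends $\epsilon$ to $a\epsilon$ exactly when the first column $X\epsilon$ is an eigenvector of $g$ with eigenvalue $a$. There are $q^{\lambda_{z-a,1}'}-1$ such eigenvectors. The invertible matrices with a given nonzero first column form a coset of $A(n,q)$. Each conjugate of $g$ equals $X^{-1}gX$ for exactly $|Z(g)|$ matrices $X$. Hence the number of conjugates of $g$ sending $\epsilon$ to $a\epsilon$ is
\begin{equation} \label{count}
\frac{|A(n,q)| \, (q^{\lambda_{z-a,1}'}-1)}{|Z(g)|}.
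\end{equation}
By Lemma \ref{aut}, $|Z(g)|=\prod_{\phi \neq z} c_{q^{\deg(\phi)}}(\lambda_{\phi})$. Taking $a=1$ gives part 1. Summing over $a$ and using $|P(n,q)|=(q-1)|A(n,q)|$ gives part 2. \end{proof}

{\bf Remarks:}
\begin{enumerate}
\item The factor $q^{\lambda_{z-1,1}'}-1$, which in \cite{F} emerges from a telescoping sum, is the number of nonzero fixed vectors. So the class of a random element of $A(n,q)$ is distributed as the class of a random element of $GL(n+1,q)$, weighted by this number.

\item Some form of Lemma \ref{aut} is unavoidable. By (\ref{count}), the theorem for unipotent classes is equivalent to the lemma for $\phi=z-1$.
\end{enumerate}

Theorem \ref{main} has one factor for each polynomial, so it can be restated as a factorization of generating functions. Let $x_{\phi,\lambda}$ be variables, with $x_{\phi,\emptyset}=1$, and put
\[ G_{\phi} = \sum_{\lambda} \frac{x_{\phi,\lambda} \, u^{|\lambda| \deg(\phi)}}{c_{q^{\deg(\phi)}}(\lambda)}, \qquad
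H_a = \sum_{|\lambda|>0} \frac{x_{z-a,\lambda} \, u^{|\lambda|-1} (q^{\lambda_1'}-1)}{c_q(\lambda)}. \]

\begin{cor} \label{cycleindex} (\cite[Corollary 1]{F})
\begin{eqnarray*}
\sum_{n \geq 0} \frac{u^n}{|A(n,q)|} \sum_{\alpha \in A(n,q)} \prod_{\phi \neq z} x_{\phi,\lambda_{\phi}(\alpha)} & = & H_1 \prod_{\phi \neq z,z-1} G_{\phi},\\
\sum_{n \geq 0} \frac{u^n}{|P(n,q)|} \sum_{\alpha \in P(n,q)} \prod_{\phi \neq z} x_{\phi,\lambda_{\phi}(\alpha)} & = & \frac{1}{q-1} \sum_{a \in F_q^*} H_a \prod_{\phi \neq z,z-a} G_{\phi}.
\end{eqnarray*}
\end{cor}

\begin{proof} The coefficients of each monomial on the two sides agree by Theorem \ref{main}. \end{proof}

\section{A Measure on Partitions and its Growth Rule} \label{S3}

For real $q>1$ and $0<u \leq 1$ one has the identity
\begin{equation} \label{hall}
\sum_{\lambda} \frac{u^{|\lambda|}}{c_q(\lambda)} = \prod_{r \geq 1} \left(1-\frac{u}{q^r}\right)^{-1},
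\end{equation}
which goes back to Hall \cite{H}; see also \cite{F1}. It says that the first of the following two measures has total mass one.

{\bf Definition:} (\cite{F1}, \cite{F}) For $q>1$ and $0<u \leq 1$ let
\[ M_{u,q}(\lambda) = \frac{u^{|\lambda|}}{c_q(\lambda)} \prod_{r \geq 1} \left(1-\frac{u}{q^r}\right), \qquad
N_{u,q}(\lambda) = \frac{q^{\lambda_1'}-1}{u} \, M_{u,q}(\lambda). \]

The Affine Young Tableau Algorithm of \cite{F} draws $\mu$ from $M_{u,q}$ and then adds one box. The box goes in column $1$ with probability $q^{-\mu_1'}$, and in column $s>1$ with probability $q^{-\mu_s'}-q^{-\mu_{s-1}'}$. Let $p(\mu,\lambda)$ be the chance that this step turns $\mu$ into $\lambda$. The next lemma locates the step inside the affine group. It is the rule of Kirillov \cite{K} and Borodin \cite{B} for bordering a triangular matrix, and we include the proof.

\begin{lemma} \label{border} Let $h \in GL(n,q)$ have $\lambda_{z-1}(h)=\mu$. Choose a row vector $b \in F_q^n$ uniformly and let $\alpha=\left(\begin{smallmatrix} 1 & b \\ 0 & h \end{smallmatrix}\right)$. Then $\lambda_{z-1}(\alpha)=\lambda$ with probability $p(\mu,\lambda)$. \end{lemma}

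\begin{proof} Put $T=h-1$, so that $\dim \ker T^s=\mu_1'+\cdots+\mu_s'$. The spaces $S_s=T^{s-1}(\ker T^s)$ decrease with $s$, and $\dim S_s=\mu_s'$. Since
\[ (\alpha-1)^s = \begin{pmatrix} 0 & bT^{s-1} \\ 0 & T^s \end{pmatrix}, \]
the difference $\dim \ker (\alpha-1)^s-\dim \ker T^s$ is $1$ if $b$ vanishes on $S_s$ and is $0$ otherwise. So $\lambda_{z-1}(\alpha)$ is $\mu$ with one box added, and this box lies in the first $s$ columns exactly when $b$ vanishes on $S_s$. That event has probability $q^{-\mu_s'}$. \end{proof}

\begin{theorem} \label{grow} (\cite[Theorem 6]{F}) Applying the above step to a sample from $M_{u,q}$ gives a sample from $N_{u,q}$. In particular $N_{u,q}$ is a probability measure. \end{theorem}

\begin{proof} We claim that for $|\lambda|=n+1$,
\begin{equation} \label{step}
\sum_{|\mu|=n} \frac{p(\mu,\lambda)}{c_q(\mu)} = \frac{q^{\lambda_1'}-1}{c_q(\lambda)}.
\end{equation}
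When $q$ is a prime power, both sides are the proportion of elements of $A(n,q)$ which are unipotent of type $\lambda$. For the left side use Lemmas \ref{aut} and \ref{border}, and for the right side use Theorem \ref{main}. Both sides are rational functions of $q$, so (\ref{step}) holds for all $q>1$. Now multiply by $u^n \prod_{r \geq 1}(1-u/q^r)$. \end{proof}

{\bf Remarks:}
\begin{enumerate}
\item Three of the four methods in \cite{F} for sampling from $N_{u,q}$ consist of a sampler for $M_{u,q}$ followed by this step, so Theorem \ref{grow} covers all three. By (\ref{step}), the step also turns $M_{u,q}$ conditioned on size $n$ into $N_{u,q}$ conditioned on size $n+1$.

\item The fourth method is a Markov chain on column lengths. As $N_{u,q}/M_{u,q}$ depends only on $\lambda_1'$, the two measures have the same conditional law given $\lambda_1'=a \geq 1$. So the chain of \cite{F4} for $M_{u,q}$ serves for $N_{u,q}$ once the probability of starting at $a$ is multiplied by $(q^a-1)/u$.

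\item By (\ref{count}), the chance that an element of $A(n,q)$ has a $k$ dimensional fixed space is $q^k-1$ times the same chance for $GL(n+1,q)$. The fixed space formulas of \cite{F} are therefore the $GL$ formulas of Rudvalis and Shinoda (see \cite{F1}) multiplied by $q^k-1$.
\end{enumerate}

\section{Applications of Cycle Indices} \label{S4}

A matrix is separable, cyclic, or semisimple exactly when all of its partitions $\lambda_{\phi}$ have at most one box, at most one row, or at most one column, respectively. This section treats the three conditions at once, by the generating function method of \cite{F2} and \cite{W}. We write $d=\deg(\phi)$. Unique factorization in $F_q[z]$ gives
\begin{equation} \label{euler}
\prod_{\phi \neq z} (1-t^d) = \frac{1-qt}{1-t} \qquad (|t|<1/q).
\end{equation}

\begin{theorem} \label{limit} Let $\mathcal{S}$ be a set of partitions containing $\emptyset$ and $(1)$. Let $p_n$ be the proportion of $\alpha \in A(n,q)$ with $\lambda_{\phi}(\alpha) \in \mathcal{S}$ for all $\phi$. Then $p_n$ is also the corresponding proportion in $P(n,q)$, and
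\[ \lim_{n \rightarrow \infty} p_n = \frac{N_{1,q}(\mathcal{S})}{M_{1,q}(\mathcal{S})} \prod_{\phi \neq z} M_{1,q^d}(\mathcal{S}). \]
\end{theorem}

\begin{proof} In Corollary \ref{cycleindex} let $x_{\phi,\lambda}$ be $1$ for $\lambda \in \mathcal{S}$ and $0$ otherwise. The two right hand sides then coincide, which proves the first assertion.

For $0<u<1$, multiplying the cases $t=u/q^r$ of (\ref{euler}) gives $\prod_{\phi \neq z} \prod_{r \geq 1} (1-u^d/q^{rd})=1-u$. Hence
\begin{equation} \label{product}
(1-u) \sum_{n \geq 0} p_nu^n = N_{u,q}(\mathcal{S}) \prod_{\phi \neq z,z-1} M_{u^d,q^d}(\mathcal{S}).
\end{equation}
For a power series $f$ in $u$ let $\|f\|$ be the sum of the absolute values of its coefficients, so that $\|f_1f_2\| \leq \|f_1\| \, \|f_2\|$. Since $N_{1,q}$ has finite mass, $\|N_{u,q}(\mathcal{S})\|$ is finite. By (\ref{hall}), uniformly in $Q \geq 2$,
\[ \|1-M_{u^d,Q}(\mathcal{S})\| \leq \prod_{r \geq 1}(1+Q^{-r}) \left[ \prod_{r \geq 1}(1-Q^{-r})^{-1}-1-\frac{1}{Q-1} \right] = O(Q^{-2}), \]
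the bracket being $\sum_{|\lambda| \geq 2} 1/c_Q(\lambda)$. There are at most $q^d$ polynomials $\phi$ of degree $d$, so the product in (\ref{product}) converges in this norm. The sum of its first $n+1$ coefficients is $p_n$, which therefore tends to its value at $u=1$. \end{proof}

\begin{cor} (\cite[Section 5]{F}) As $n \rightarrow \infty$, the proportions of separable, cyclic, and semisimple elements of $A(n,q)$ or $P(n,q)$ tend respectively to
\[ \left(1-\frac{1}{q}\right)^2, \qquad \frac{1-q^{-1}}{1-q^{-1}+q^{-2}} \cdot \frac{1-q^{-5}}{1+q^{-3}}, \qquad
\frac{\prod_{r \equiv \pm 1}(1-q^{-r})}{\prod_{r \equiv \pm 2}(1-q^{-r})} \prod_{r \equiv 0,\pm 2} \frac{1-q^{1-r}}{1-q^{-r}}. \]
Here $r \geq 1$ and congruences are modulo $5$. \end{cor}

\begin{proof} Put
\[ \sigma(Q)=\sum_{\lambda \in \mathcal{S}} \frac{1}{c_Q(\lambda)}, \qquad \tau=\sum_{\lambda \in \mathcal{S}} \frac{q^{\lambda_1'}-1}{c_q(\lambda)}. \]
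The ratio in Theorem \ref{limit} is $\tau/\sigma(q)$, and $M_{1,Q}(\mathcal{S})=\sigma(Q)\prod_{r \geq 1}(1-Q^{-r})$. By (\ref{euler}), a factor $1-Q^{-r}$ of $M_{1,Q}(\mathcal{S})$ with $r \geq 2$ contributes $(1-q^{1-r})/(1-q^{-r})$ to the product over $\phi$.

In the separable case $\sigma(Q)=(1-Q^{-1})^{-1}$ and $\tau=1$. Thus $M_{1,Q}(\mathcal{S})=\prod_{r \geq 2}(1-Q^{-r})$, and the ratio and the product both equal $1-1/q$.

In the cyclic case $c_Q((k))=Q^k(1-Q^{-1})$ for $k \geq 1$, so $\tau=(1-q^{-1})^{-1}$ and
\[ \sigma(Q) = \frac{1-Q^{-1}+Q^{-2}}{(1-Q^{-1})^2} = \frac{1-Q^{-6}}{(1-Q^{-1})(1-Q^{-2})(1-Q^{-3})}. \]
Thus $M_{1,Q}(\mathcal{S})=(1-Q^{-6})\prod_{r \geq 4}(1-Q^{-r})$, and the product over $\phi$ is $(1-q^{-5})(1-q^{-3})/(1-q^{-6})=(1-q^{-5})/(1+q^{-3})$.

In the semisimple case $c_Q((1^k))=Q^{k^2}(\frac{1}{Q})_k$. The two Rogers-Ramanujan identities \cite{A} evaluate the sums:
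\[ \sigma(Q)=\sum_{k \geq 0} \frac{Q^{-k^2}}{(\frac{1}{Q})_k}=\prod_{r \equiv \pm 1} \frac{1}{1-Q^{-r}}, \qquad
\tau=\sum_{k \geq 0} \frac{q^{-k^2-k}}{(\frac{1}{q})_k}=\prod_{r \equiv \pm 2} \frac{1}{1-q^{-r}}. \]
Thus $M_{1,Q}(\mathcal{S})=\prod_{r \equiv 0,\pm 2}(1-Q^{-r})$, and the third limit follows. \end{proof}

\begin{thebibliography}{BPG}

\bibitem[A]{A} Andrews, G., {\it The theory of partitions}, Addison-Wesley, 1976.

\bibitem[B]{B} Borodin, A., Limit Jordan normal form of large triangular matrices over a finite field, {\it Funct. Anal. Appl.} {\bf 29} (1995), 279--281.

\bibitem[BPG]{BPG} Brown, S., Praeger, C. E., and Giudici, M., Proportions of cyclic matrices in maximal reducible matrix groups and algebras, arXiv:1105.4078.

\bibitem[F]{F} Fulman, J., Finite affine groups: cycle indices, Hall-Littlewood polynomials, and probabilistic algorithms, arXiv:math/0009182.

\bibitem[F1]{F1} Fulman, J., A probabilistic approach toward conjugacy classes in the finite general linear and unitary groups, {\it J. Algebra} {\bf 212} (1999), 557--590.

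\bibitem[F2]{F2} Fulman, J., Cycle indices for the finite classical groups, {\it J. Group Theory} {\bf 2} (1999), 251--289.

\bibitem[F3]{F3} Fulman, J., The eigenvalue spacing of a random unipotent matrix in its action on lines, arXiv:math/9905149.

\bibitem[F4]{F4} Fulman, J., A probabilistic proof of the Rogers-Ramanujan identities, {\it Bull. London Math. Soc.} {\bf 33} (2001), 397--407.

\bibitem[H]{H} Hall, P., A partition formula connected with Abelian groups, {\it Comment. Math. Helv.} {\bf 11} (1938), 126--129.

\bibitem[K]{K} Kirillov, A. A., Variations on the triangular theme, {\it Amer. Math. Soc. Transl. Ser. 2} {\bf 169} (1995), 43--73.

\bibitem[Ku]{Ku} Kung, J., The cycle structure of a linear transformation over a finite field, {\it Linear Algebra Appl.} {\bf 36} (1981), 141--155.

\bibitem[Mac]{Mac} Macdonald, I. G., {\it Symmetric functions and Hall polynomials}, second edition, Clarendon Press, 1995.

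\bibitem[NaS]{NaS} Nakada, Y. and Shinoda, K., The characters of a maximal parabolic subgroup of $GL_n(F_q)$, {\it Tokyo J. Math.} {\bf 13} (1990), 289--300.

\bibitem[St]{St} Stong, R., Some asymptotic results on finite vector spaces, {\it Adv. in Appl. Math.} {\bf 9} (1988), 167--199.

\bibitem[W]{W} Wall, G. E., Counting cyclic and separable matrices over a finite field, {\it Bull. Austral. Math. Soc.} {\bf 60} (1999), 253--284.

\end{thebibliography}

\end{document}
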